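\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\Tt}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\kms}{$\mathrm{KMS}_\beta$}
\newcommand{\Cst}{$\mathrm C^*$}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}
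\DeclareMathOperator{\Sym}{Sym}

\title[Equilibrium on twisted Toeplitz algebras of cones]{Equilibrium on twisted Toeplitz algebras of convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A saturated submonoid of a torsion-free abelian group of finite rank, for instance the set of lattice points in a convex cone, has a Toeplitz algebra twisted by any given $2$-cocycle, and each nonnegative additive function on the monoid defines a dynamics. We classify the extremal KMS states at every finite positive inverse temperature. They are given by an explicit integral formula and are indexed by a limit shape of the monoid together with a character of a degeneracy group. The index set does not depend on the temperature, and all the associated factors are semifinite. For $\NN^n$ this is the theorem of Afsar, Laca, Ramagge and Sehnem. Polyhedral and smooth cones have a single limit shape, whereas the cone of positive semidefinite $3\times3$ matrices can have a continuum of them. We also compute the equilibrium states of Toeplitz noncommutative solenoids for arbitrary cocycles.
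\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a submonoid of a countable abelian group $G=P-P$, and let $\sigma$ be a circle-valued $2$-cocycle on $G$. The \emph{twisted Toeplitz algebra} $\Tt(P,\sigma)$ is the \Cst-algebra on $\ell^2(P)$ generated by the isometries
\[
L_p\delta_q=\sigma(p,q)\delta_{p+q}\qquad(p,q\in P).
\]
Every homomorphism $r\colon G\to\RR$ that is nonnegative on $P$ defines a dynamics on it by $\alpha_t(L_p)=e^{itr(p)}L_p$. The basic example is $P=\NN^n$ with the cocycle $\sigma_\Theta(x,y)=e^{-\pi i\langle x,\Theta y\rangle}$ of an antisymmetric real matrix $\Theta$, which gives a Toeplitz extension of a noncommutative torus.

Afsar, Laca, Ramagge and Sehnem found the equilibrium states of this example in \cite[Theorem~5.1]{ALRS}. For $0<\beta<\infty$ the extremal \kms{} states form a torus, whose dimension is read off from the restriction of $\Theta$ to the coordinates on which $r$ vanishes. Their work grew out of that of Brownlowe, Hawkins and Sims \cite{BHS} and of Afsar, an Huef, Raeburn and Sims \cite{AaHRS} on Toeplitz noncommutative solenoids. These correspond to direct limits of the monoids $\NN^k\times\ZZ^d$, with cocycles of a special block form. The extension of the solenoid theory to the more general blocks of \cite{ALRS} is left there for future work.

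All of these monoids have least common multiples, as do those in the general theories of \cite{ALN,NS}. The lattice points of a cone seldom have this property, and they need not form a finitely generated monoid. In that generality one can use the groupoid description of KMS states due to Neshveyev \cite{Nes}, its twisted versions \cite{AS,Nes26}, and Christensen's refinement for abelian isotropy \cite{Chr}. These results reduce the problem to finding certain quasi-invariant measures and equivariant fields of states, and the measures can be very complicated. For example, Arjunan, Sruthymurali and Sundar \cite{ASS} obtain uncountably many extremal states of each of the types I, II and III from the space of all hereditary subsets of $\ZZ^2$. For cones, the closest work that we know is by Polo Ojito, Prodan and Stoiber \cite{PPS}. They compute the hull and its invariant boundary measures for cones in $\ZZ^n$ cut out by linearly independent functionals, under a hypothesis on the rational dependence of those functionals.

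The aim of this paper is to classify the \kms{} states for every \emph{saturated} submonoid of a torsion-free abelian group of finite rank, with no condition on the cone, the cocycle or the nonnegative function $r$. Two phenomena appear that are invisible for $\NN^n$. First, the equilibrium states are no longer governed by the restriction of $\sigma$ to $\ker r$: a continuity condition involving the rest of the cocycle enters. Second, the shape of the cone at infinity can produce many equilibrium states that no gauge symmetry relates to one another.

Section~\ref{sec:algebras} recalls the realisation of $\Tt(P,\sigma)$ as a corner in a twisted crossed product over the hull of $P$. In Section~\ref{sec:kms} we describe the \kms{} states that lie over an ergodic conformal measure on the hull. This part follows the ideas of \cite{Nes,AS,Chr}, and the twist enters through the eigenvalues of the measure.

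The main new step is in Section~\ref{sec:windows}. Convexity gives a Lipschitz estimate for translations of an ergodic conformal measure (Lemma~\ref{lem:lipschitz}). From it we deduce that every such measure is an exponentially weighted Haar measure on the translates of one set, which we call a window (Proposition~\ref{pro:classification}). Windows are defined geometrically, without reference to $\beta$ or $\sigma$, and we list them for all polyhedral cones and all smooth cones.

The classification is Theorem~\ref{thm:main} in Section~\ref{sec:main}. It includes a formula for the extremal states and the types of their factors. In Section~\ref{sec:applications} we apply it to solenoids. The authors of \cite{AaHRS} observe that their arguments, and in their view also those of \cite{BHS}, need the defining angles to be compatible as real numbers. We treat angles that are compatible only modulo $1$, and find that for almost every such sequence the equilibrium state is unique. In the same section we construct a continuum of windows for positive semidefinite integer matrices.

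Section~\ref{sec:beyond} examines the hypotheses. Saturation can be dropped for finitely generated monoids. It cannot be dropped in general, since every metrisable Choquet simplex is the \kms{} simplex of some submonoid of $\ZZ^2$.

\section{Twisted Toeplitz algebras of commutative monoids}\label{sec:algebras}

Throughout, $G$ is a countable abelian group, $P$ is a submonoid with $G=P-P$, and $\sigma$ is a normalised $2$-cocycle on $G$. Nothing is lost by starting from $G$, because cocycles on $P$ extend to $G$ \cite{LR}. We write
\[
\rho(g,h)\coloneqq\sigma(g,h)\overline{\sigma(h,g)}.
\]
This is a bicharacter, and it is trivial exactly when $\sigma$ is a coboundary \cite[Proposition~3.2]{OPT}. We use $[\,\cdot\,]$ for the function that is $1$ on true statements and $0$ on false ones.

\subsection{The hull}
The \emph{hull} of $P$ is the set $X$ of nonempty subsets of $G$ that lie in the closure of $\{x-P\mid x\in G\}$ in $\{0,1\}^G$. It is locally compact, and $G$ acts on it by translation. The set $\Omega\coloneqq\{A\in X\mid0\in A\}$ is compact and open, and $g+\Omega=\{A\in X\mid g\in A\}$. Every $A\in X$ satisfies $A-P\subset A$. Hence $p+\Omega\subset\Omega$ for $p\in P$, and the sets $\Omega-p$ with $p\in P$ form a directed open cover of $X$.

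Let $\B\coloneqq C_0(X)\rtimes_\sigma G$. Its canonical unitary multipliers satisfy $u_gu_h=\sigma(g,h)u_{g+h}$ and $u_gfu_g^*=g\cdot f$, where $(g\cdot f)(A)=f(A-g)$. Put
\[
\B_c\coloneqq\spn\{fu_g\mid f\in C_c(X),\ g\in G\},\qquad W_g\coloneqq1_\Omega u_g1_\Omega,\qquad E_F\coloneqq\prod_{x\in F}W_xW_x^*,
\]
where $F$ is a finite subset of $G$ containing $0$. Thus $E_F$ is the indicator function of $\{A\mid F\subset A\}$. The following realisation is standard; see \cite{MR,Laca}.

\begin{proposition}\label{pro:corner}
There is an isomorphism $1_\Omega\B1_\Omega\cong\Tt(P,\sigma)$ that sends $W_p$ to $L_p$ for $p\in P$. The elements $E_FW_g$ span a dense subspace.
\end{proposition}
\begin{proof}
Represent $\B$ on $\ell^2(G)$ by $f\delta_x=f(x-P)\delta_x$ and $u_g\delta_x=\sigma(g,x)\delta_{g+x}$. This representation is faithful on $C_0(X)$, and the diagonal unitaries given by the characters of $G$ implement the dual action. So it is faithful. It sends $1_\Omega$ to the projection onto $\ell^2(P)$ and $W_p=u_p1_\Omega$ to $L_p$. The corner is densely spanned by the elements $fW_g$ with $f\in C(\Omega)$, and the $E_F$ span a dense subalgebra of $C(\Omega)$. Finally, $W_{p-q}$ is a scalar multiple of $W_q^*W_p$ for $p,q\in P$, so the $W_p$ generate the corner.
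\end{proof}

We identify the two algebras, and call the restriction of the dual action of $\widehat G$ the \emph{gauge action}.

\subsection{Saturated monoids and convexity}\label{sub:convex}
A torsion-free abelian group of finite rank $n$ can be placed so that
\[
\ZZ^n\subset G\subset\QQ^n\subset V\coloneqq\RR^n.
\]
Homomorphisms $G\to\RR$ then extend uniquely to linear functionals on $V$. The monoid $P$ is \emph{saturated} if $g\in G$ and $mg\in P$ for some integer $m\geq1$ imply $g\in P$. Examples are the intersections of $G$ with convex cones that contain $0$ and have nonempty interior. We denote by $C$ the closed convex cone generated by $P$. The sum of a basis of $V$ chosen from $P$ lies in $P\cap\inte C$.

We need a few facts from \cite[Sections 6, 8 and 14]{Roc}. A convex set and its closure have the same relative interior. The \emph{recession cone} $R(B)=\{v\mid B+\RR_+v\subset B\}$ of a nonempty closed convex set $B$ consists of the limits of sequences $b_j/t_j$ with $b_j\in B$ and $t_j\to\infty$. The \emph{lineality space} of $B$ is $R(B)\cap-R(B)$. If it is zero, the linear functionals that are bounded above on $B$ form a convex cone with nonempty interior. We also use recurrence in the torus $V/\ZZ^n$:
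\begin{equation}\label{eq:dirichlet}
\text{for } v\in V \text{ and } \varepsilon>0 \text{ there are } t>1/\varepsilon \text{ and } g\in G \text{ with } \|g-tv\|<\varepsilon.
\end{equation}
For a nonempty set $A\subset G$, let $B_A$ be its closed convex hull in $V$.

\begin{lemma}\label{lem:convex}
If $P$ is saturated and $A\in X$, then
\[
G\cap\inte B_A\subset G\cap\conv A=A\qquad\text{and}\qquad B_A-C\subset B_A.
\]
\end{lemma}
\begin{proof}
A point of $G\cap\conv P$ is a convex combination of affinely independent points of $P$. The coefficients are then rational, so the point lies in $P$ by saturation. Now let $A=\lim(x_j-P)$, and let $g\in G$ lie in the convex hull of a finite subset of $A$. For large $j$ that subset lies in $x_j-P$, and hence so does $g$. Thus $g\in A$. The remaining claims follow from $\inte B_A\subset\conv A$ and $A-P\subset A$.
\end{proof}

\section{Conformal measures and KMS states}\label{sec:kms}

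In this section $G$ and $P$ are again arbitrary. Fix $0<\beta<\infty$ and a homomorphism $r\colon G\to\RR$, and let $\alpha_t(fu_g)=e^{itr(g)}fu_g$. A state $\varphi$ of $\Tt(P,\sigma)$ is \kms{} if $\varphi(ab)=\varphi(b\alpha_{i\beta}(a))$ for all $a,b\in1_\Omega\B_c1_\Omega$. This forces $\varphi(L_pL_p^*)=e^{-\beta r(p)}$, so we assume from now on that $r\geq0$ on $P$. The \kms{} states form a Choquet simplex whose extreme points are the factor states in it \cite[Theorem~5.3.30]{BR}.

A Radon measure $\mu$ on $X$ is \emph{$\beta$-conformal} if $\mu(\Omega)=1$ and $\mu(g+E)=e^{-\beta r(g)}\mu(E)$ for all $g\in G$ and all Borel sets $E$. It is \emph{ergodic} if every invariant Borel set is null or conull. The next two lemmas are versions, for our algebras, of results in \cite{Nes,AS,Chr}; see also \cite{ASS}. We include short direct proofs.

\begin{lemma}\label{lem:coefficients}
Every \kms{} state $\varphi$ extends from $1_\Omega\B_c1_\Omega$ to a positive functional on $\B_c$ of the form
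\begin{equation}\label{eq:cg}
\varphi(fu_g)=\int_Xfc_g\,d\mu,
\end{equation}
where $\mu=\mu_\varphi$ is $\beta$-conformal, $c_0=1$, and the functions $c_g\in L^\infty(\mu)$ satisfy, almost everywhere,
\begin{equation}\label{eq:conditions}
c_g(A)=0\ \text{ unless }g+A=A,\qquad c_g(x+A)=\rho(g,x)c_g(A)\quad(x\in G).
\end{equation}
Conversely, if $\mu$ is $\beta$-conformal and $c_g\in L^\infty(\mu)$ satisfy \eqref{eq:conditions}, then the functional \eqref{eq:cg} satisfies the \kms{} identity.
\end{lemma}
\begin{proof}
For $b\in\B_c$ choose $p\in P$ with $u_pbu_p^*\in1_\Omega\B_c1_\Omega$, and set $\varphi(b)\coloneqq e^{\beta r(p)}\varphi(u_pbu_p^*)$. This does not depend on $p$, because $\Ad u_{p+q}=\Ad u_q\circ\Ad u_p$ and $\varphi(L_qaL_q^*)=e^{-\beta r(q)}\varphi(a)$ for $a$ in the corner. The extension is linear and positive, and it satisfies
\begin{equation}\label{eq:two}
\varphi(fb)=\varphi(bf),\qquad\varphi(u_xbu_x^*)=e^{-\beta r(x)}\varphi(b)\qquad(f\in C_c(X),\ x\in G).
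\end{equation}
Its restriction to $C_c(X)$ is therefore a $\beta$-conformal measure $\mu$. Write $f=f_1f_2$ with $|f_1|=|f_2|$. The Cauchy--Schwarz inequality gives $|\varphi(fu_g)|=|\varphi(f_2u_gf_1)|\leq\int|f|\,d\mu$, and \eqref{eq:cg} follows.

Now consider any functional of the form \eqref{eq:cg} with $\mu$ conformal. The first identity in \eqref{eq:two} says that $(f-g\cdot f)c_g=0$ for all $f$ and $g$, which is the first condition in \eqref{eq:conditions}. Since $u_xfu_gu_x^*=\rho(x,g)(x\cdot f)u_g$, the second identity is equivalent to the second condition. Finally, \eqref{eq:two} implies
\[
\varphi(fu_xb)=\varphi(u_xbf)=\varphi(u_x(bfu_x)u_x^*)=e^{-\beta r(x)}\varphi(bfu_x),
\]
which is the \kms{} identity.
\end{proof}

\begin{lemma}\label{lem:ergodic}
If $\varphi$ is an extremal \kms{} state, then $\mu_\varphi$ is ergodic. If $\mu$ is an ergodic $\beta$-conformal measure, then $\{\varphi\mid\mu_\varphi=\mu\}$ is a closed face of the \kms{} simplex.
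\end{lemma}
\begin{proof}
Let $E$ be an invariant Borel set, and choose $f_j\in C(\Omega)$ with $0\leq f_j\leq1$ and $f_j\to1_{E\cap\Omega}$ almost everywhere. By \eqref{eq:conditions}, the positive functionals $\varphi(f_j\,\cdot\,f_j)$ converge weak* to the functional $\varphi_E$ with coefficients $1_Ec_g$. It satisfies the \kms{} identity, and $\varphi=\varphi_E+\varphi_{X\setminus E}$. If neither $E$ nor its complement is null, then both meet $\Omega$ in positive measure, and $\varphi$ is not extremal.

If $\varphi$ dominates a positive multiple of a \kms{} state $\psi$, then $\mu_\psi\ll\mu_\varphi$, and the density is invariant because both measures are conformal. So $\mu_\psi=\mu_\varphi$ when $\mu_\varphi$ is ergodic. Closedness is clear.
\end{proof}

Existence follows from a construction in the style of Patterson \cite{Pat}.

\begin{lemma}\label{lem:existence}
There is an ergodic $\beta$-conformal measure.
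\end{lemma}
\begin{proof}
Enumerate $G$. Let $G_j$ be the subgroup generated by the first $j$ elements, with word length $|\cdot|_j$. Let $\mu_j$ be the multiple of
\[
\sum_{x\in G_j}e^{-\beta r(x)-|x|_j/j}\,\delta_{x-P}
\]
that gives $\Omega$ mass one. This makes sense because $G_j$ has polynomial growth and $r\geq0$ on $P$. For fixed $g$ and large $j$, the numbers $\mu_j(g+E)$ and $e^{-\beta r(g)}\mu_j(E)$ agree up to a factor between $e^{-1/j}$ and $e^{1/j}$. So $(\mu_j)$ has a vague cluster point, and it is $\beta$-conformal. Composing it with the conditional expectation onto $C(\Omega)$ gives a \kms{} state. Hence there is an extremal \kms{} state, and Lemma~\ref{lem:ergodic} applies.
\end{proof}

Let $\mu$ be an ergodic $\beta$-conformal measure. Let $H_\mu$ be the set of $h\in G$ that fix almost every $A$ and for which there is a nonzero $\xi_h\in L^\infty(\mu)$ with
\begin{equation}\label{eq:eigen}
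\xi_h(x+A)=\rho(h,x)\xi_h(A)\qquad(x\in G).
\end{equation}
By ergodicity, $\xi_h$ has constant modulus and is unique up to a scalar; we take $|\xi_h|=1$. Then $H_\mu$ is a subgroup, and $\xi_h\xi_{h'}=\omega(h,h')\xi_{h+h'}$ for a symmetric cocycle $\omega$. Taking $x\in H_\mu$ in \eqref{eq:eigen} shows that $\sigma$ is also symmetric on $H_\mu$. Symmetric cocycles are coboundaries, so we can rescale the $\xi_h$ to get
\begin{equation}\label{eq:xi}
\xi_h\xi_{h'}=\sigma(h,h')\xi_{h+h'}\qquad(h,h'\in H_\mu).
\end{equation}

\begin{proposition}\label{pro:fibre}
Let $\mu$ be an ergodic $\beta$-conformal measure, and let $(\xi_h)_{h\in H_\mu}$ be unimodular functions satisfying \eqref{eq:eigen} and \eqref{eq:xi}. For a probability measure $\nu$ on $\widehat{H_\mu}$ put $\hat\nu(h)=\int\gamma(h)\,d\nu(\gamma)$. The formula
\[
\varphi_\nu(fu_g)=[g\in H_\mu]\,\hat\nu(g)\int_Xf\xi_g\,d\mu
\]
defines an affine homeomorphism $\nu\mapsto\varphi_\nu$ of $M_1(\widehat{H_\mu})$ onto the set of \kms{} states with $\mu_\varphi=\mu$.
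\end{proposition}
\begin{proof}
Write $H=H_\mu$ and let $\gamma\in\widehat H$. For almost every $A\in\Omega$, the map $fu_h\mapsto f(A)\gamma(h)\xi_h(A)$ defines a character of $C_0(X)\rtimes_\sigma H$ that takes the value $1$ at $1_\Omega$. Compose it with the conditional expectation of $\B$ onto this subalgebra, obtained by averaging over $H^\perp$, and integrate against $\mu|_\Omega\times\nu$. This shows that $\varphi_\nu$ is a state of $\Tt(P,\sigma)$, and it is \kms{} by Lemma~\ref{lem:coefficients}. The map $\nu\mapsto\varphi_\nu$ is affine, continuous and injective, so it remains to prove that it is surjective.

Suppose $\mu_\varphi=\mu$. By \eqref{eq:conditions} and ergodicity, each $|c_g|$ is constant. Hence $c_g=0$ for $g\notin H$, and $c_h=\psi(h)\xi_h$ for a function $\psi$ on $H$ with $\psi(0)=1$. For a finite sum $b=\sum_{h\in H}f_hu_h\in\B_c$, equation \eqref{eq:xi} gives
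\[
0\leq\varphi(bb^*)=\sum_{h,h'}\psi(h-h')\int_Xf_h\xi_h\,\overline{f_{h'}\xi_{h'}}\,d\mu.
\]
Given scalars $t_h$, let $f_h$ tend to $t_h\overline{\xi_h}1_\Omega$ in $L^2(\mu)$. We obtain $\sum\psi(h-h')t_h\overline{t_{h'}}\geq0$. By Bochner's theorem $\psi=\hat\nu$ for some $\nu$, and then $\varphi=\varphi_\nu$.
\end{proof}

\section{Conformal measures and windows}\label{sec:windows}

In this section $G$ is torsion-free of finite rank and $P$ is saturated, with the notation of Subsection~\ref{sub:convex}. We first construct ergodic conformal measures from geometric data, and then prove that there are no others.

For a linear subspace $N\subset V$, let $\pi=\pi_N\colon V\to V/N$ be the quotient map, give $V/N$ the quotient norm, and set
\[
K=K_N\coloneqq\overline{\pi(G)}.
\]
This is a closed cocompact subgroup of $V/N$. Its identity component $K^0$ is a linear subspace of $V/N$ and is open in $K$. We write $dk$ for a Haar measure on $K$, and $\inte_K$ for the interior relative to $K$. When $N\subset\ker r$ we also regard $r$ as a functional on $V/N$.

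\begin{definition}\label{def:window}
A \emph{window} for $(P,r)$ is a pair $(N,S)$, consisting of a subspace $N\subset\ker r$ and a nonempty open set $S\subset K_N$, such that
\begin{enumerate}
\item[(W1)] $S$ meets each connected component of $K_N$ in a convex set;
\item[(W2)] there are $a,b>0$ with $r(k)\geq a\|k\|-b$ for all $k\in S$;
\item[(W3)] for almost every $k\in K_N$, the set
\[
A_S(k)\coloneqq\{g\in G\mid k-\pi(g)\in S\}
\]
is a pointwise limit of translates of $-P$, that is, $A_S(k)\in X$.
\end{enumerate}
Two windows are \emph{equivalent} if they have the same subspace $N$ and their sets differ by a translation in $K_N$.
\end{definition}

The name is borrowed from the theory of cut-and-project sets, which goes back to Meyer \cite{Mey}. An open set that satisfies (W1) is the interior of its closure. Since $\pi(G)$ is dense in $K$, it follows that
\begin{equation}\label{eq:recover}
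S=\inte_K\overline{k-\pi(A_S(k))}\qquad(k\in K).
\end{equation}
By (W2), the partition function
\[
Z_S(\beta)\coloneqq\int_Se^{-\beta r(k)}\,dk
\]
is finite for every $\beta>0$. Let $\mu_{\beta,S}$ be the image of $Z_S(\beta)^{-1}e^{-\beta r(k)}dk$ under the Borel map $A_S$.

\begin{lemma}\label{lem:window}
Let $(N,S)$ be a window. The map $A_S$ is injective, and the closed convex hull of each $A_S(k)$ has lineality space $N$. The measure $\mu_{\beta,S}$ is $\beta$-conformal and ergodic. Two windows give the same measure if and only if they are equivalent.
\end{lemma}
\begin{proof}
If $A_S(k)=A_S(k')$, then $S$ is invariant under $k-k'$ by \eqref{eq:recover}, and (W2) forces $k=k'$. Let $A=A_S(k)$, $x\in A$ and $v\in N$. Since $S$ is open, the elements $g$ in \eqref{eq:dirichlet} satisfy $x+g\in A$ once $\varepsilon$ is small. Hence $v\in R(B_A)$. On the other hand,
\begin{equation}\label{eq:coercive}
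k-\pi(B_A)\subset\{w\in V/N\mid r(w)\geq a\|w\|-b\},
\end{equation}
and the set on the right contains no line. So the lineality space is $N$.

We have $A_S(k+\pi(g))=g+A_S(k)$, and $0\in A_S(k)$ exactly when $k\in S$. Thus $\mu_{\beta,S}$ is $\beta$-conformal. It is ergodic because a dense subgroup acts ergodically on $K$. Equivalent windows clearly give the same measure. Conversely, if two windows give the same measure, then the ranges of the injective Borel maps $A_S$ and $A_{S'}$ are Borel sets of full measure, so they have a common point. That point determines $N$, and by \eqref{eq:recover} it determines $S$ up to translation.
\end{proof}

Now fix an ergodic $\beta$-conformal measure $\mu$. For $v\in V$, the function
\[
A\mapsto\dist(v,R(B_A))=\lim_{m\to\infty}m^{-1}\dist(mv,B_A)
\]
is Borel and invariant. Letting $v$ run through $\QQ^n$, we see that $R(B_A)$ is almost everywhere constant. In particular, there is a subspace $N$ that is the lineality space of $B_A$ for almost every $A$. We keep this $N$, and the corresponding $\pi$ and $K$, until the end of the proof of Proposition~\ref{pro:classification}.

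\begin{lemma}\label{lem:lipschitz}
There is a constant $c$ such that
\[
\mu\{A\mid0\in A,\ g\notin A\}\leq c\,\|\pi(g)\|\qquad(g\in G).
\]
Moreover, $N\subset\ker r$.
\end{lemma}
\begin{proof}
Choose $p\in P$ such that the closed unit ball about $p$ lies in $\inte C$, and put $c\coloneqq\mu(\Omega-p)$. Suppose that $B_A$ has lineality space $N$ and that $A$ contains a point $x$ with $\|\pi(x)\|\leq1$. Then $B_A$ contains a vector $v$ with $\|v\|\leq1$. By Lemma~\ref{lem:convex} we get $-p\in v-\inte C\subset\inte B_A$, and so $-p\in A$.

Let $E=\{A\mid0\in A,\ g\notin A\}$. The translates
\[
jg+E=\{A\mid jg\in A,\ (j+1)g\notin A\}\qquad(j\in\ZZ)
\]
are pairwise disjoint, because $\{j\mid jg\in A\}$ is an interval of integers by Lemma~\ref{lem:convex}. Let $m\geq0$ be an integer with $m\|\pi(g)\|\leq1$. By the first paragraph, the translates with $|j|\leq m$ lie in $\Omega-p$ up to null sets. Therefore
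\[
(2m+1)\mu(E)\leq\sum_{|j|\leq m}e^{-\beta jr(g)}\mu(E)\leq c.
\]
The estimate follows by taking $m=\lfloor1/\|\pi(g)\|\rfloor$, or by letting $m\to\infty$ if $\pi(g)=0$.

In particular, $1-e^{-\beta r(g)}=\mu(\Omega)-\mu(g+\Omega)\leq c\|\pi(g)\|$. If some $v\in N$ had $r(v)>0$, then \eqref{eq:dirichlet} would give elements $g$ with $\pi(g)\to0$ and $r(g)\to\infty$, a contradiction.
\end{proof}

The set $A$ may contain only some of the points of $G$ on the boundary of $B_A$. The next lemma controls these boundary points too.

\begin{lemma}\label{lem:open}
For almost every $A$ there is an open set $O_A\subset K$ that satisfies \textup{(W1)} and such that $A=G\cap\pi^{-1}(O_A)$.
\end{lemma}
\begin{proof}
Let $U\coloneqq\pi^{-1}(K^0)$. This is a subspace of $V$, and it contains every $g\in G$ for which $\|\pi(g)\|$ is small enough. Fix a basis of $N$. By \eqref{eq:dirichlet} and the density of $\pi(G\cap U)$ in $K^0$, there are finite symmetric sets $F_j\subset G\cap U$ containing $0$ such that
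\begin{itemize}
\item $\sum_{g\in F_j}\|\pi(g)\|\leq2^{-j}$, and $\pi(F_j)$ spans $K^0$;
\item for each basis vector $v$ of $N$, some $g\in F_j$ satisfies $\|g-tv\|\leq1$ with $t\geq j$.
\end{itemize}
Let $D_l\coloneqq\conv\bigcup_{j\geq l}F_j$. The closure of $D_l$ is convex and symmetric, is invariant under translation by $N$, and spans $U$. So its interior $D_l^\circ$ in $U$ is an $N$-invariant neighbourhood of $0$ in $U$, and $D_l^\circ\subset D_l$.

For each $x\in G$, Lemma~\ref{lem:lipschitz} gives
\[
\sum_{j\geq1}\sum_{g\in F_j}\mu\{A\mid x\in A,\ x+g\notin A\}\leq c\,e^{-\beta r(x)}<\infty.
\]
By the Borel--Cantelli lemma, almost every $A$ has the following property: for every $x\in A$ there is $l$ such that $x+F_j\subset A$ for all $j\geq l$. Fix such an $A$, and for $x\in A$ let $Q_x\coloneqq\conv(A\cap(x+U))$. For every $y\in A\cap(x+U)$ we have $y+D_l^\circ\subset Q_x$ for some $l$. Thus $Q_x$ is the convex hull of a union of $N$-invariant open subsets of $x+U$, so it is itself $N$-invariant and open in $x+U$.

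Set $O_A\coloneqq\bigcup_{x\in A}\pi(Q_x)$. This set is open, and it meets the component $\pi(x)+K^0$ in the convex set $\pi(Q_x)$. If $g\in G$ and $\pi(g)\in\pi(Q_x)$, then $g\in Q_x$, so $g\in A$ by Lemma~\ref{lem:convex}. The reverse inclusion is clear.
\end{proof}

\begin{proposition}\label{pro:classification}
For every $\beta\in(0,\infty)$, the map $(N,S)\mapsto\mu_{\beta,S}$ induces a bijection from the equivalence classes of windows onto the ergodic $\beta$-conformal measures. In particular, windows exist.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:existence} and~\ref{lem:window}, it suffices to show that our fixed measure $\mu$ comes from a window.

We begin by assigning a position in $K$ to almost every $A$. The closed convex set $\pi(B_A)$ contains no line. So a fixed countable dense subset of $(V/N)^*$ contains a basis $s_1,\dots,s_l$ of functionals that are bounded above on $\pi(A)$. For each of the countably many such bases, the set of $A$ for which it works is Borel and invariant. Hence one basis works for almost every $A$. Define $\kappa(A)\in V/N$ by
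\[
s_i(\kappa(A))=\sup s_i(\pi(A))\qquad(1\leq i\leq l).
\]
Then $\kappa$ is Borel and $\kappa(g+A)=\pi(g)+\kappa(A)$. The class of $\kappa(A)$ in the compact group $(V/N)/K$ is invariant, so it is almost everywhere constant. After subtracting a constant, we may assume that $\kappa$ takes values in $K$.

The functions $A\mapsto\dist(w,\kappa(A)-\pi(A))$, for $w\in V/N$, are Borel and invariant. So the closure of $\kappa(A)-\pi(A)$ is almost everywhere equal to one closed subset of $K$. Let $S$ be its interior in $K$. The set $\pi(A)$ is dense in the set $O_A$ of Lemma~\ref{lem:open}, and $O_A$ is the interior of its closure. Hence $S=\kappa(A)-O_A$. Thus $S$ is nonempty, satisfies (W1), and
\begin{equation}\label{eq:model}
A=A_S(\kappa(A))\quad\text{for almost every }A.
\end{equation}

Let $\nu\coloneqq\kappa_*\mu$. The open sets $\pi(g)+S$ cover $K$, and $\nu(\pi(g)+S)=\mu(g+\Omega)<\infty$. So $e^{\beta r}\nu$ is a nonzero Radon measure on $K$. It is invariant under the dense subgroup $\pi(G)$, and is therefore a Haar measure. By \eqref{eq:model} we conclude that (W3) holds, that $Z_S(\beta)<\infty$, and that $\mu$ is the image of $Z_S(\beta)^{-1}e^{-\beta r}dk$ under $A_S$.

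It remains to prove (W2). Fix $A$ satisfying \eqref{eq:model} such that $B_A$ has lineality space $N$, and let $B\coloneqq\kappa(A)-\pi(B_A)$. This closed convex set contains $S$ and a translate of $\pi(C)$. By Lemma~\ref{lem:convex}, every point of $\inte B$ of the form $\kappa(A)-\pi(g)$ lies in $S$. Such points are dense in $K\cap\inte B$, so
\[
K\cap\inte B\subset\inte_K\overline S=S.
\]
Suppose that (W2) fails. Then there are $k_j\in S$ with $r(k_j)<\|k_j\|/j-j$. We have $\|k_j\|\to\infty$, and a cluster point $v$ of $k_j/\|k_j\|$ is a unit vector in $R(B)$ with $r(v)\leq0$. Since $K$ is cocompact, there are $t,\delta>0$ such that every open ball of radius $t$ in $V/N$ meets $K$ in a set of Haar measure at least $\delta$. The set $B$ contains such a ball $D$. The balls $D+2jtv$, for $j\in\NN$, are disjoint and lie in $\inte B$, and $r$ is bounded above on their union. This gives $Z_S(\beta)=\infty$, a contradiction.
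\end{proof}

We now list the windows for two large classes of cones.

\begin{lemma}\label{lem:sandwich}
Let $(N,S)$ be a window and $A=A_S(k)$. Let $C'$ be a closed convex cone with nonempty interior and lineality space $N'$. Suppose that $A=\lim_j(g_j-(G\cap C'))$, where $g_j\in G$ and $\pi_{N'}(g_j)$ converges. Then $N=N'=C'\cap\ker r$, and $S$ is a translate of $\inte_K(K\cap\pi(C'))$.
\end{lemma}
\begin{proof}
Write $\pi'=\pi_{N'}$ and $k'=\lim\pi'(g_j)$, and let $S'$ be the interior of $K_{N'}\cap\pi'(C')$ in $K_{N'}$. Passing to the limit gives
\[
\{g\in G\mid k'-\pi'(g)\in S'\}\subset A\subset\{g\in G\mid k'-\pi'(g)\in\pi'(C')\}.
\]
The set $S'$ is nonempty and is stable under adding $\pi'(G\cap C')$, so these inclusions show that $R(B_A)=-C'$. Hence $N=N'$ by Lemma~\ref{lem:window}. By \eqref{eq:coercive} we have $r(v)\geq a\|\pi(v)\|$ on $C'$, so $C'\cap\ker r=N$. The same inclusions show that the closure of $k'-\pi(A)$ has interior $S'$. Thus $S'=k'-k+S$ by \eqref{eq:recover}.
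\end{proof}

\begin{proposition}\label{pro:unique}
Let $P=G\cap C$, where $C$ is a closed convex cone with nonempty interior. In each of the following cases there is exactly one window up to equivalence.
\begin{enumerate}
\item $C$ is polyhedral, but not necessarily rational, simplicial or pointed. The window is
\[
N=\spn(C\cap\ker r),\qquad S=\inte_K(K\cap\pi(C)).
\]
\item $C$ is pointed, every nonzero boundary point of $C$ lies on exactly one supporting hyperplane, and $r\neq0$. If $C\cap\ker r=\{0\}$, the window is $N=0$, $S=\inte_K(K\cap C)$. Otherwise it is $N=\ker r$, $S=\{k\in K\mid r(k)>0\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Windows exist, so let $(N,S)$ be one. Choose $k$ such that $A=A_S(k)$ is a limit of sets $g_j-P$.

(1) We pass to a subsequence as in the computation of the hull in \cite{PPS}. Write $C=\{v\mid s_i(v)\geq0,\ 1\leq i\leq m\}$. Since $A\neq\emptyset$, each sequence $s_i(g_j)$ is bounded below. We may assume that it converges for $i$ in a set $I$ and tends to $+\infty$ for $i\notin I$. Then Lemma~\ref{lem:sandwich} applies to $C'=\{v\mid s_i(v)\geq0,\ i\in I\}$, and gives
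\[
C\cap\ker r\subset C'\cap\ker r=N=\bigcap_{i\in I}\ker s_i.
\]
The $g_j$ stay at bounded distance from $N$, so there is $v\in N$ with $s_i(v)>0$ for all $i\notin I$. A neighbourhood of $v$ in $N$ lies in $C$, and hence $C\cap\ker r$ spans $N$. Adding large multiples of $v$ shows that $C'=C+N$, so $\pi(C')=\pi(C)$.

(2) If $(g_j)$ has a convergent subsequence, Lemma~\ref{lem:sandwich} applies with $C'=C$. It shows that $C\cap\ker r=\{0\}$ and that the window is the first one listed. Otherwise we may assume that $\|g_j\|\to\infty$ and $g_j/\|g_j\|\to v\in C$. Let $x\in A$, and let $g\in G$ satisfy $g+tv\in\inte C$ for some $t\geq0$. For large $j$, both $g_j-x$ and $g+t(g_j-x)/\|g_j\|$ lie in $C$, and hence so does $g+g_j-x$. Thus $A-g\subset A$.

It follows that $-R(B_A)$ contains the open cone $\inte C-\RR_+v$. By hypothesis this cone is either $V$ or an open half-space with $v$ on its boundary. Since $N\subset\ker r\neq V$, it is the half-space $\{r>0\}$, and $v\in N=\ker r$. In particular $C\cap\ker r\neq\{0\}$. Now $r$ identifies $K$ with a closed subgroup of $\RR$, and $A-g\subset A$ whenever $r(g)>0$. By \eqref{eq:recover} and (W2), the set $S$ is a translate of $\{k\in K\mid r(k)>0\}$.
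\end{proof}

\section{Main results}\label{sec:main}

We now attach to each subspace $N\subset V$ the group that replaces the degeneracy group of \cite{ALRS}. Let
\[
H_N\coloneqq\{h\in G\cap N\mid\rho(h,\cdot)=\eta_h\circ\pi_N\text{ for some }\eta_h\in\widehat{K_N}\}.
\]
The continuous character $\eta_h$ is unique, and $h\mapsto\eta_h$ is a homomorphism. Characters of $K_N$ extend to $V/N$, so for $G=\ZZ^n$ and $\sigma=\sigma_\Theta$ we have
\begin{equation}\label{eq:HTheta}
H_N=\{h\in\ZZ^n\cap N\mid\Theta h\in\ZZ^n+N^\perp\}.
\end{equation}
A \emph{$\sigma$-character} of $H_N$ is a function $\chi\colon H_N\to\TT$ with $\chi(h)\chi(h')=\sigma(h,h')\chi(h+h')$. Since $\rho$ is trivial on $H_N\times H_N$, such functions exist, and $\widehat{H_N}$ acts on them freely and transitively.

\begin{thm}\label{thm:main}
Let $G$ be a torsion-free abelian group of finite rank, let $P$ be a saturated submonoid with $G=P-P$, and let $\sigma$ be a normalised $2$-cocycle on $G$. Let $r\colon G\to\RR$ be a homomorphism that is nonnegative on $P$. Choose a set $\mathcal W$ of representatives for the equivalence classes of windows for $(P,r)$. Then $\mathcal W\neq\emptyset$, and the following hold for every $\beta\in(0,\infty)$.
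\begin{enumerate}
\item The extremal \kms{} states of $(\Tt(P,\sigma),\alpha)$ are in bijection with the triples $(N,S,\chi)$, where $(N,S)\in\mathcal W$ and $\chi$ is a $\sigma$-character of $H_N$. The state of such a triple is given by
\begin{equation}\label{eq:main}
\varphi_{\beta,S,\chi}(E_FW_g)=[g\in H_N]\,\frac{\chi(g)}{Z_S(\beta)}\int_{\bigcap_{x\in F}(\pi(x)+S)}\eta_g(k)\,e^{-\beta r(k)}\,dk.
\end{equation}
\item The extremal states with a given window form one orbit of the gauge action. Their closed convex hull is a face of the \kms{} simplex, affinely homeomorphic to $M_1(\widehat{H_N})$.
\item The factor generated by $\varphi_{\beta,S,\chi}$ is semifinite. It has type $\mathrm I$ if $K_N$ is discrete and $H_N$ has finite index in $G\cap N$, and type $\mathrm{II}$ otherwise. It is finite if and only if $r=0$.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma~\ref{lem:ergodic} and Proposition~\ref{pro:classification}, the set $\mathcal W$ is nonempty, and the extremal \kms{} states are the extreme points of the disjoint faces $\{\varphi\mid\mu_\varphi=\mu_{\beta,S}\}$ for $(N,S)\in\mathcal W$.

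Fix a window and let $\mu=\mu_{\beta,S}$. The map $A_S$ identifies $(X,\mu)$ equivariantly with $K$ carrying a measure in the Haar class. So almost every point has stabiliser $G\cap N$. Suppose that a unimodular $\xi\in L^\infty(K)$ satisfies $\xi(\cdot+\pi(x))=\rho(h,x)\xi$ for all $x\in G$. Translation is weak* continuous, so $\xi(\cdot+k)=\eta(k)\xi$ for all $k\in K$, where $\eta$ is a continuous character with $\eta\circ\pi=\rho(h,\cdot)$. Conversely, such a character is itself an eigenfunction. Hence $H_\mu=H_N$.

For a $\sigma$-character $\chi$, the functions $\xi_h=\chi(h)\eta_h$ satisfy \eqref{eq:eigen} and \eqref{eq:xi}. Proposition~\ref{pro:fibre} now identifies the face with $M_1(\widehat{H_N})$, and its point masses give the states \eqref{eq:main}. The gauge automorphism of $\gamma\in\widehat G$ multiplies $\chi$ by $\gamma|_{H_N}$, and every character of $H_N$ extends to $G$. This proves (1) and (2).

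For (3), let $\M$ be the factor generated by $\varphi=\varphi_{\beta,S,\chi}$. The normal extension of $\varphi$ is faithful, and its modular group extends $t\mapsto\alpha_{-\beta t}$ \cite[Section~5.3.1]{BR}. So $C(\Omega)$ generates a copy of $L^\infty(S)$ in $\M$. Extending functions by zero, we have $W_gf=1_Sf(\cdot-\pi(g))W_g$ for $f\in L^\infty(S)$. Hence the unitaries $e^{itr}\in L^\infty(S)$ implement $\alpha_t$. By \cite{PT}, the faithful normal semifinite weight $\tau\coloneqq\varphi(e^{\beta r}\,\cdot\,)$ has trivial modular group, so it is a trace. On $L^\infty(S)$ it is a multiple of Haar measure.

If $K$ is not discrete, then $\M$ has projections of arbitrarily small positive trace, so it has type II. Suppose that $K$ is discrete, and let $q=1_{\{k\}}$ for some $k\in S$. The finite factor $q\M q$ is the weakly closed span of the unitaries $w_g=qW_gq$ with $g\in G\cap N$. These satisfy $w_gw_h=\sigma(g,h)w_{g+h}$, and by \eqref{eq:main} the normalised trace of $w_g$ has modulus $[g\in H_N]$. Thus $w_g$ is a scalar for $g\in H_N$, and representatives of the cosets of $H_N$ give an orthonormal basis of $L^2(q\M q)$. So $q\M q$ is finite dimensional, that is, $\M$ has type I, exactly when $H_N$ has finite index in $G\cap N$.

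Finally, if $r=0$, then $\varphi$ is a trace. If $r(p)>0$ for some $p\in P$, then $\varphi(L_pL_p^*)<1$, so $\M$ contains a proper isometry.
\end{proof}

Together with Proposition~\ref{pro:unique}, the theorem describes the whole simplex for polyhedral and smooth cones.

\begin{corollary}\label{cor:polyhedral}
Let $P$, $r$ and $N$ be as in either part of Proposition~\ref{pro:unique}. For every $\sigma$ and every $\beta\in(0,\infty)$, the \kms{} simplex of $\Tt(P,\sigma)$ is affinely homeomorphic to $M_1(\widehat{H_N})$. The \kms{} state is unique if and only if $H_N=0$.
\end{corollary}

\begin{remark}
Take $P=\NN^{k+d}$, $\sigma=\sigma_\Theta$ and $r=(r_1,\dots,r_k,0_d)$ with all $r_j>0$. Then $N=0_k\times\RR^d$, $K=\ZZ^k$ and $S=\NN^k$. By \eqref{eq:HTheta}, $H_N=\{h\in\ZZ^d\mid\Theta_dh\in\ZZ^d\}$, where $\Theta_d$ is the lower right $d\times d$ block of $\Theta$. The integral \eqref{eq:main} is a product of geometric series, and
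\[
\varphi_{\beta,S,\chi}(L_pW_hL_p^*)=[h\in H_N]\,\chi(h)\prod_{j=1}^k\frac{e^{-\beta r_jp_j}(1-e^{-\beta r_j})}{1-e^{-\beta r_j+2\pi i\langle\Theta h,e_j\rangle}}.
\]
So \cite[Theorem~5.1]{ALRS} is the case $P=\NN^n$ of Theorem~\ref{thm:main}.
\end{remark}

For $\NN^n$, the \kms{} states correspond to the traces on the subalgebra generated by the isometries that the dynamics fixes \cite[Section~4]{ALRS}. This description already fails for a half-space.

\begin{exm}
Let $r(x)=x_1+\sqrt2\,x_2$ on $\ZZ^3$, let $P=\{x\mid r(x)\geq0\}$, and let $\sigma=\sigma_\Theta$. The fixed isometries are indexed by $\ZZ e_3$, and they generate $C(\TT)$ for every $\Theta$. Here $N=\ker r$, and by \eqref{eq:HTheta} we have $me_3\in H_N$ if and only if $m(\theta_{2,3}-\sqrt2\,\theta_{1,3})\in\ZZ+\sqrt2\,\ZZ$. So the extremal \kms{} states form a circle when $\theta_{2,3}-\sqrt2\,\theta_{1,3}\in\QQ(\sqrt2)$, and otherwise the \kms{} state is unique. In both cases the factors have type $\mathrm{II}_\infty$.
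\end{exm}

\section{Solenoids and positive semidefinite matrices}\label{sec:applications}

\subsection{Toeplitz noncommutative solenoids}
The next corollary applies to direct limits of $\NN^n$ under diagonal integer matrices with diagonal entries greater than $1$, and it puts no restriction on the cocycle.

\begin{corollary}\label{cor:solenoid}
Let $\ZZ^{k+d}\subset G\subset\QQ^{k+d}$, and suppose that the projection of $G$ to the first $k$ coordinates is dense in $\RR^k$. Let $P$ be the intersection of $G$ with $\RR_+^{k+d}$ or with $\RR_+^k\times\RR^d$, and let $r=(r_1,\dots,r_k,0_d)$ with all $r_j>0$. Let $H$ be the group of those $h\in G\cap(0_k\times\RR^d)$ for which there is $s(h)\in\RR^k$ with
\[
\rho(h,x)=e^{2\pi i\sum_{j\leq k}s_j(h)x_j}\qquad(x\in G).
\]
Then the \kms{} simplex of $\Tt(P,\sigma)$ is affinely homeomorphic to $M_1(\widehat H)$. Its extreme points are indexed by the $\sigma$-characters $\chi$ of $H$, and they satisfy
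\[
\varphi_{\beta,\chi}(W_h)=[h\in H]\,\chi(h)\prod_{j=1}^k\frac{\beta r_j}{\beta r_j-2\pi is_j(h)}.
\]
For $k\geq1$ they have type $\mathrm{II}_\infty$.
\end{corollary}
\begin{proof}
By Proposition~\ref{pro:unique}(1), the only window has $N=0_k\times\RR^d$, $K=\RR^k$ and $S=(0,\infty)^k$. Apply Theorem~\ref{thm:main}.
\end{proof}

The algebras of \cite{AaHRS} are direct limits of crossed products $\Tt(\NN^k)\rtimes\ZZ^d$. They are defined by $k\times d$ real matrices $\theta_m$, diagonal integer matrices $D_m$ and integer matrices $E_m$, subject to $D_m\theta_{m+1}E_m=\theta_m$. Put $G_1=\varinjlim(\ZZ^k,D_m)$ and $G_2=\varinjlim(\ZZ^d,E_m)$. The $\theta_m$ define a bicharacter $\omega$ on $G_1\times G_2$, and we take
\[
P=(G_1\cap\RR_+^k)\times G_2,\qquad\sigma((x,y),(x',y'))=\omega(x',y).
\]
The isometries $L_p$ give compatible homomorphisms from the blocks into $\Tt(P,\sigma)$. These are injective, because they are injective on $\Tt(\NN^k)$ and equivariant for the dual actions. So the direct limit is $\Tt(P,\sigma)$. The relations $D_m\theta_{m+1}E_m=\theta_m$ imply that $H=G_2$, and we recover the main theorem of \cite{AaHRS}.

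The construction still makes sense when these relations hold only modulo $1$. For $k=d=1$ that is the setting of \cite{BHS}; see the discussion in \cite[Section~2]{AaHRS}. The answer then depends on the angles.

\begin{corollary}
Let $q\geq2$ be an integer, and let $\theta_j\in\RR/\ZZ$ satisfy $q^2\theta_{j+1}=\theta_j$ for $j\geq0$. Let $\psi$ be the character of $\ZZ[1/q]$ with $\psi(q^{-2j})=e^{2\pi i\theta_j}$. On $G=\ZZ[1/q]^2$ take
\[
P=\{(x,y)\mid x\geq0\},\qquad\sigma((x,y),(x',y'))=\psi(x'y),\qquad r(x,y)=x.
\]
If $m\theta_j\to0$ for some integer $m\geq1$, then the \kms{} simplex is affinely homeomorphic to the set of probability measures on the solenoid $\widehat{\ZZ[1/q]}$. Otherwise the \kms{} state is unique. The second case occurs for Haar-almost every sequence $(\theta_j)$.
\end{corollary}
\begin{proof}
The group $H$ consists of the $y$ for which $x\mapsto\psi(xy)$ extends continuously to $\RR$. It is an ideal of $\ZZ[1/q]$, so it is either $0$ or $m\ZZ[1/q]$ for an integer $m\geq1$. If $m\in H$, then $\psi(mq^{-2j})\to1$, that is, $m\theta_j\to0$. Conversely, suppose that $m\theta_j\to0$, and choose real lifts $t_j\to0$. The integers $q^2t_{j+1}-t_j$ vanish for large $j$, so $q^{2j}t_j$ is eventually a constant $t$. Then $\psi(mx)=e^{2\pi itx}$, and $m\in H$.

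Under Haar measure each $m\theta_j$ is uniformly distributed. So the set of sequences for which $m\theta_j$ is eventually within $\varepsilon$ of $0$ has measure at most $2\varepsilon$, which proves the last claim.
\end{proof}

\subsection{A continuum of windows}
In all the examples so far, the gauge action is transitive on the extremal states. This is false in general.

\begin{proposition}
Let $l\geq2$, let $P$ be the monoid of positive semidefinite matrices in $G=\Sym_{l+1}(\ZZ)$, and let $r$ be the sum of the first $l$ diagonal entries. For every $\sigma$ and every $\beta\in(0,\infty)$, the extremal \kms{} states of $\Tt(P,\sigma)$ contain a continuum of distinct gauge orbits.
\end{proposition}
\begin{proof}
Let $\pi$ send a symmetric matrix to its upper left $l\times l$ block, and let $N=\ker\pi$. Then $K=\pi(G)=\Sym_l(\ZZ)$. Almost every $c\in\Sym_l(\RR)$ has the property that $Y-c$ is invertible for all $Y\in K$. For such $c$ put
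\[
S_c\coloneqq\{Y\in K\mid Y-c\text{ is positive definite}\}.
\]
We show that $(N,S_c)$ is a window and that $S_c$ determines $c$. Since $Y+S_c=S_{Y+c}$, this gives a continuum of inequivalent windows, and Theorem~\ref{thm:main} finishes the proof.

Condition (W1) holds because $K$ is discrete, and (W2) follows from $\operatorname{tr}(Y-c)\geq\|Y-c\|$ for $Y\in S_c$. Call $w\in\RR^l$ \emph{generic} if the products $w_iw_j$ with $i\leq j$ are rationally independent. Almost every $w$ is generic, and for such $w$ the ray $\RR_+ww^T$ is dense modulo $K$ by Kronecker's theorem. Fix a generic $w$, and choose $t_j\geq0$ and $M_j\in K$ with $t_jww^T-M_j\to c$. Let $z_j$ be a positive integer, and let $y_j\in\ZZ^l$ be a nearest point to $\sqrt{z_jt_j}\,w$. If the $z_j$ grow fast enough, then
\[
z_j\to\infty,\qquad y_j/z_j\to0,\qquad y_jy_j^T/z_j-M_j\to c.
\]
Let $g_j=\left(\begin{smallmatrix}M_j&y_j\\y_j^T&z_j\end{smallmatrix}\right)$, and fix $g=\left(\begin{smallmatrix}Y&y\\y^T&z\end{smallmatrix}\right)\in G$. For large $j$, we have $g_j-g\in P$ if and only if the Schur complement
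\[
M_j-Y-\frac{(y_j-y)(y_j-y)^T}{z_j-z}
\]
is positive semidefinite. This matrix converges to the invertible matrix $-Y-c$. Hence $g_j-P\to A_{S_c}(0)$. Since $\pi(G)=K$, condition (W3) follows.

Now let $\zeta$ be a unit vector orthogonal to some generic $w$, and let $\varepsilon>0$. There are $Y\in K$ and $t\geq0$ with $\|Y-c-\varepsilon I-tww^T\|<\varepsilon$ in operator norm. Then $Y\in S_c$ and $\langle(Y-c)\zeta,\zeta\rangle<2\varepsilon$. Therefore
\[
\inf_{Y\in S_c}\langle Y\zeta,\zeta\rangle=\langle c\zeta,\zeta\rangle.
\]
Since $l\geq2$, these vectors $\zeta$ are dense in the unit sphere. So $S_c$ determines $c$.
\end{proof}

If $\rho$ is nondegenerate on $G\cap N\cong\ZZ^{l+1}$, then $H_N=0$. The windows $S_c$ then give a continuum of extremal states of type $\mathrm{II}_\infty$, each of which is gauge invariant.

\section{Monoids that are not saturated}\label{sec:beyond}

For finitely generated monoids the conformal measure can be found directly. Here $G$ may have torsion.

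\begin{proposition}
Let $P$ be a finitely generated cancellative commutative monoid, and let $r\geq0$ on $P$. Let $G_0$ be the group generated by $P\cap\ker r$, and let
\[
H=\{h\in G_0\mid\rho(h,x)=1\text{ for all }x\in G_0\}.
\]
For every $\beta\in(0,\infty)$, the \kms{} simplex of $\Tt(P,\sigma)$ is affinely homeomorphic to $M_1(\widehat H)$.
\end{proposition}
\begin{proof}
Let $\mu$ be $\beta$-conformal, and let $p$ belong to a fixed finite generating set. If $r(p)=0$, then for each $x\in G$ the nested sets $x+p+\Omega\subset x+\Omega$ have equal measure. So almost every $A$ is $G_0$-invariant. If $r(p)>0$, then $\mu(mp+\Omega)\to0$, so almost no $A$ contains $\NN p$.

Take $A\in\Omega$ outside these null sets, and write $A=\lim(q_j-P)$ with $q_j\in P$. Express each $q_j$ as a sum of generators. The coefficient of a generator $p$ with $r(p)>0$ is bounded, since otherwise $\NN p\subset A$. Along a subsequence we therefore have $q_j\in q+(P\cap\ker r)$ for a fixed $q\in P$. Then $q-P\subset A\subset q+G_0-P$, and $G_0$-invariance gives $A=q+G_0-P$.

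Thus $\mu$ is carried by the orbit of $G_0-P$, so it is unique and ergodic; it exists by Lemma~\ref{lem:existence}. If $g$ fixes $G_0-P$, then $\pm g\in G_0-P$. This forces $r(g)=0$, and then $g\in G_0$. So the orbit is $G/G_0$ and $H_\mu=H$. Now apply Proposition~\ref{pro:fibre}.
\end{proof}

Without saturation or finite generation, there is no restriction on the simplex beyond metrisability.

\begin{proposition}
For every nonempty metrisable Choquet simplex $\Delta$ there is a submonoid $P\subset\ZZ^2$ with the following property. For $r(x,y)=x$, every $\sigma$ and every $\beta\in(0,\infty)$, the \kms{} simplex of $\Tt(P,\sigma)$ is affinely homeomorphic to $\Delta$.
\end{proposition}
\begin{proof}
By a theorem of Downarowicz \cite{Dow}, there is an infinite minimal subshift $Y\subset\{0,1\}^\ZZ$ whose simplex of invariant probability measures is affinely homeomorphic to $\Delta$. Substitute $0\mapsto1110100$ and $1\mapsto1110010$, and take all shifts. The word $111$ marks the beginnings of the blocks, so this replaces $Y$ by a tower of height $7$ over it, which has the same simplex. We may therefore assume that the symbol $1$ has frequency $4/7$ for every invariant probability measure.

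Regard the points of $Y$ as subsets of $\ZZ$, fix $T_0\in Y$, and let
\[
P\coloneqq\{(0,0)\}\cup(\{1\}\times(-T_0))\cup(\{2,3,\dots\}\times\ZZ).
\]
This is a monoid that generates $\ZZ^2$. Its hull consists of the translates of $-P$, the point $\ZZ^2$, and the sets
\[
A(j,T)=(\{j\}\times T)\cup(\{i\mid i<j\}\times\ZZ)\qquad(j\in\ZZ,\ T\in Y).
\]
A $\beta$-conformal measure gives no mass to the fixed point $\ZZ^2$, because $r\neq0$. It gives no mass to the orbit of $-P$, because the infinitely many points $(2,y)-P$ of $\Omega$ have equal mass. So, in the coordinates $(j,T)$, the $\beta$-conformal measures are exactly
\[
\Big(\frac47+\frac1{e^\beta-1}\Big)^{-1}\sum_{j\in\ZZ}e^{-\beta j}\,\delta_j\times m,
\]
where $m$ is an invariant probability measure on $Y$. The action of $\ZZ^2$ on $\ZZ\times Y$ is free. By Lemma~\ref{lem:coefficients}, the \kms{} states are therefore the compositions of these measures with the conditional expectation onto $C(\Omega)$. They depend affinely, continuously and injectively on $m$.
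\end{proof}

\begin{remark}
Finite rank is also needed in Theorem~\ref{thm:main}. The saturated submonoid $\NN^\times$ of $\QQ_+^*$, with trivial cocycle and $r=\log$, has an extremal \kms{} state of type $\mathrm{III}_1$ for $0<\beta\leq1$ \cite{BC}.
\end{remark}

\end{document}
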